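\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\renewcommand{\proofname}{\bf Proof}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbf E}
\newcommand{\VV}{\mathbf V}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\bM}{\mathbb M}
\newcommand{\oo}{\mathrm o}
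\newcommand{\te}{\mathrm t}
\DeclareMathOperator{\supp}{supp}

\title[Aubry--Mather and weak KAM duality on graphs]
{A short proof of the duality between Aubry--Mather and weak KAM theories on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Siconolfi and Sorrentino
\cite{SS} relating Aubry--Mather theory to weak KAM theory on a finite graph. All
Mather measures of a given cohomology class are read off from one critical
subsolution, with no compactness argument in spaces of measures.
\end{abstract}

\maketitle

\section{Introduction}

A convex Hamiltonian can be studied through the measures that minimize its
Lagrangian action, as in {\it Aubry--Mather theory} \cite{Aubry, Mather}, or through
the subsolutions of its Hamilton--Jacobi equation, as in Fathi's {\it weak KAM
theory} \cite{Fathi}. The two approaches meet at the critical value of the
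Hamiltonian, which is the opposite of the least average action.

Siconolfi and Sorrentino carried this picture over to finite {\it graphs}. They
built the weak KAM side in \cite{SS18} and the variational side in \cite{SS}. The
theorem joining them, \cite[Theorem 8.1]{SS}, says that Mather's $\al$ function
equals the critical value, that irreducible Mather measures live on circuits of zero
intrinsic length, and that each such circuit with nonvanishing speeds carries one.
The present article gives a simpler proof of this theorem. (Statement numbers in
\cite{SS}, and our comparisons, refer to its arXiv version of February 2021.)

\subsection*{Motivations and significance}

The equality between $\al$ and the critical value describes the effective
Hamiltonian in homogenization on periodic networks \cite{PSS}, so a direct access to
it is desirable.

In \cite{SS} the theorem comes at the end of a long chain. Minimizing measures are
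obtained by compactness in the Wasserstein space (Section 5 there), shown to be
atomic by Jensen's inequality (Proposition 6.1), and split into circuits (Theorem
6.6). The irreducible ones are then identified using the convexity of Mather's $\be$
function (Proposition 6.7). The existence of a cycle of zero length, and the
behavior of subsolutions on it, are imported from \cite{SS18} (Propositions 7.2, 7.3
and 7.5).

\subsection*{Main contributions}

We reverse the order, and start from a function $u$ on the vertices that minimizes
the largest value of the Hamiltonian on $du$. Fenchel's inequality gives a lower
bound for the action of closed measures, with equality exactly for those
concentrated on a {\it finite} set determined by $u$.

The rest comes from one observation, used twice: a set of edges containing no
circuit admits a function that decreases along all of them (Lemma \ref{order}).
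Applied to the edges where $u$ is tight, it shows that the lower bound is attained,
since otherwise $u$ could be improved. Applied to the support of a closed measure,
it splits the measure into circuits.

This proves Theorem \ref{main}, which contains \cite[Theorems 8.1 and 6.9]{SS} under
the same hypotheses. Wasserstein compactness, Jensen's inequality and the convexity
of $\be$ play no role, and no result of \cite{SS18, SS} is assumed. Existence,
atomicity and the graph property of Mather measures become consequences of the proof
instead of prerequisites for it.

The tools are classical. The minimax description of the critical value goes back,
on manifolds, to \cite{CIPP}. Testing closed measures against a subsolution is
standard (see \cite{FS}); this step and the choice of speeds on a circuit also
appear in \cite{SS}. Lemma \ref{order} is the usual ordering of an acyclic digraph,
and Goldberg and Tarjan \cite{GT} use it in the same way to improve a potential.
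Removing circuits one at a time is the flow decomposition of \cite{FF}, as in
\cite[Theorem 6.6]{SS}. When every edge takes the same time, the analogous problem
is that of the minimum mean cycle \cite{Karp}, which belongs to discrete weak KAM
theory \cite{CM, Zav}; here the crossing times are among the unknowns. Our
contribution is the way these tools are combined.

\subsection{Organization of the article}

{\bf Sections \ref{graphs} and \ref{ham}} fix the setting. {\bf Section
\ref{measures}} deals with closed measures and {\bf Section \ref{kam}} with
subsolutions. The proof of the main theorem, in {\bf Section \ref{duality}}, uses
only Lemmas \ref{order}, \ref{circuits}, \ref{fenchel} and Proposition \ref{tight}.
That section then derives the graph property and treats prescribed rotation vectors.
{\bf Appendix \ref{density}}, which is not needed elsewhere, obtains the density
theorem of \cite{SS} from Lemma \ref{circuits}.

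\section{Preliminaries on graphs}\label{graphs}

\subsection{Terminology}

A graph $\G=(\VV,\EE)$ has a set of vertices $\VV$ and a nonempty set of directed
edges $\EE$. Each edge $e$ has an origin $\oo(e)$ and a reverse $-e\neq e$, with
$-(-e)=e$; its terminal vertex is $\te(e):=\oo(-e)$. As in \cite{SS}, the graph is
{\it finite}, {\it connected} and {\it without loops}.

A {\it path} is a sequence of edges $(e_i)_{i=1}^N$ with $\te(e_i)=\oo(e_{i+1})$ for
$i<N$. It is a {\it cycle} if $\te(e_N)=\oo(e_1)$, and a {\it circuit} if moreover
the vertices $\te(e_i)$ are distinct. The circuits $(e,-e)$ are called {\it
equilibrium circuits}. A path that visits some vertex twice contains a circuit.

A {\it $1$--cochain} is a map $\om:\EE\to\R$ with $\om(-e)=-\om(e)$. An example is
the differential
\[ du(e):=u(\te(e))-u(\oo(e)) \]
of a function $u:\VV\to\R$, and $H^1(\G,\R)$ is the space of $1$--cochains modulo
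differentials. A {\it $1$--chain} is a real linear combination of edges, in which
$-e$ counts as the opposite of $e$. Cochains act on chains by linearity, through a
pairing $\langle\cdot,\cdot\rangle$, and $H_1(\G,\R)$ consists of the chains on
which all differentials vanish.

\subsection{Sets of edges without circuits}

\begin{Lemma}\label{order}
If $S\subseteq\EE$ contains no circuit, there is $w:\VV\to\R$ such that
$dw(e)\le-1$ for all $e\in S$.
\end{Lemma}

\begin{proof}
A path in $S$ cannot visit a vertex twice, so it has fewer than $|\VV|$ edges. Let
$w(x)$ be the largest number of edges of a path in $S$ starting at $x$, or $0$ if
there is none. Placing $e\in S$ in front of a longest path from $\te(e)$ gives
$w(\oo(e))\ge w(\te(e))+1$.
\end{proof}

\section{Hamiltonians and Lagrangians on a graph}\label{ham}

A {\it Hamiltonian} is a function $\HH:\EE\times\R\to\R$ with
$\HH(-e,-p)=\HH(e,p)$, such that each $\HH(e,\cdot)$ is
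\begin{itemize}
\item[{\bf (H1)}] strictly convex and differentiable;
\item[{\bf (H2)}] superlinear at $\pm\infty$.
\end{itemize}
Let $p_e=-p_{-e}$ be the minimizer of $\HH(e,\cdot)$, let $a_e=a_{-e}$ be its
minimum, and put $a_0:=\max_e a_e$. The restriction of $\HH(e,\cdot)$ to
$[p_e,+\infty)$ has a continuous, strictly increasing inverse $\si(e,\cdot)$,
defined on $[a_e,+\infty)$. The {\it Lagrangian} is
\[ \LL(e,q):=\max_{p\in\R}\big(pq-\HH(e,p)\big). \]
For a $1$--cochain $\om$ we write
\begin{gather*}
\HH^\om(e,p):=\HH(e,p+\om(e)),\qquad \LL^\om(e,q):=\LL(e,q)-q\,\om(e),\\
\si^\om(e,a):=\si(e,a)-\om(e).
\end{gather*}

We need three immediate facts. First, $\LL^\om$ is the convex conjugate of
$\HH^\om$, so $\LL^\om(e,0)=-a_e$ and {\it Fenchel's inequality} holds:
\begin{equation}\label{F}
\LL^\om(e,q)+\HH^\om(e,p)\ge pq,\quad
\text{with equality iff } q=\partial_p\HH^\om(e,p).
\end{equation}
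Second, for $a\ge a_0$,
\begin{equation}\label{interval}
\{p:\HH^\om(e,p)\le a\}=\big[-\si^\om(-e,a),\,\si^\om(e,a)\big].
\end{equation}
In the interior of this interval $\HH^\om(e,\cdot)<a$, and the interval is a single
point exactly when $a=a_e$. Third, the slope at its right endpoint,
\begin{equation}\label{speed}
Q(e,a):=\partial_p\HH^\om\big(e,\si^\om(e,a)\big)=\partial_p\HH\big(e,\si(e,a)\big),
\end{equation}
does not depend on $\om$, is nonnegative, and vanishes exactly when $a=a_e$. We call
it the {\it speed} of $e$ at level $a$.

\section{Measures on the tangent bundle}\label{measures}

\subsection{Closed measures and Mather's problem}

The {\it tangent bundle} $T\G$ is $\EE\times[0,+\infty)$, with $(e,0)$ and $(-e,0)$
identified. A Borel probability measure $\mu$ on $T\G$ with $\int q\,d\mu<+\infty$
is {\it closed} if
\[ \int q\,du(e)\,d\mu(e,q)=0\qquad\text{for all } u:\VV\to\R. \]
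Equivalently, its {\it rotation vector}, the chain $\rho(\mu):=\int q\,e\,d\mu$, lies
in $H_1(\G,\R)$. Closed measures form a convex set $\bM$, whose extreme points are
called {\it irreducible}.

For $c\in H^1(\G,\R)$ represented by $\om$, and $h\in H_1(\G,\R)$, set
\[
\al(c):=-\inf_{\mu\in\bM}\int\LL^\om\,d\mu,\qquad
\be(h):=\inf_{\mu\in\bM,\ \rho(\mu)=h}\int\LL\,d\mu .
\]
The integrals make sense because the integrands are bounded below. The minimizers
are the {\it Mather measures}, and they form sets $\bM_c$ and $\bM^h$ respectively.
We do not assume that minimizers exist. For $\mu\in\bM$ we have
\begin{equation}\label{shift}
\int\LL^\om\,d\mu=\int\LL\,d\mu-\langle c,\rho(\mu)\rangle .
\end{equation}
Hence $\al(c)$ and $\bM_c$ do not depend on the choice of $\om$, and
$\al(c)=\sup_h(\langle c,h\rangle-\be(h))$, which is how $\al$ is introduced in
\cite{SS}.

\subsection{Occupation measures of circuits}

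Let a cycle $\xi=(e_i)_{i=1}^N$ be given speeds $q_i>0$, so that crossing $e_i$
takes time $1/q_i$. Its {\it occupation measure} is
\begin{equation}\label{occupation}
\mu_\xi:=\frac1{T_\xi}\sum_{i=1}^N\frac1{q_i}\,\de(e_i,q_i),\qquad
T_\xi:=\sum_{i=1}^N\frac1{q_i},
\end{equation}
where $\de$ denotes a Dirac mass. It is closed, because $\sum_i du(e_i)=0$.

\begin{Definition}
A {\it parametrized circuit} is either a circuit with positive speeds, or an
equilibrium circuit $(e,-e)$ with both speeds zero. Its occupation measure is
\eqref{occupation} in the first case and the closed measure $\de(e,0)$ in the
second. We call these measures {\it circuit measures}.
\end{Definition}

These are the two kinds of parametrized circuit in \cite[Proposition 4.3]{SS}.

\begin{Lemma}\label{circuits}\hfill
\begin{itemize}
\item[{\bf (i)}] Circuit measures are irreducible.
\item[{\bf (ii)}] Every $\mu\in\bM$ with finite support is a convex combination of
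circuit measures concentrated on $\supp\mu$.
\end{itemize}
\end{Lemma}

\begin{proof}
{\bf (i)} It suffices to show that a circuit measure is the only element of $\bM$
concentrated on its support. This is clear for $\de(e,0)$. Suppose that
$\sum_i m_i\,\de(e_i,q_i)$ is closed, where $(e_i)$ is a circuit and all $q_i>0$.
Testing with the indicator function of $\te(e_i)$ gives $m_iq_i=m_{i+1}q_{i+1}$. So
$m_i$ is proportional to $1/q_i$, as in \eqref{occupation}.

{\bf (ii)} Some circuit measure $\nu$ is concentrated on $\supp\mu$. Indeed, if
$\mu$ has an atom $(e,0)$, take $\nu=\de(e,0)$. If all atoms have positive speed,
the edges below them contain a circuit, for otherwise Lemma \ref{order} would give
$\int q\,dw(e)\,d\mu<0$. Choosing one atom over each edge of that circuit defines
$\nu$.

Let $\la\in(0,1]$ be the largest number with $\la\nu\le\mu$. If $\la=1$, then
$\mu=\nu$. Otherwise $(\mu-\la\nu)/(1-\la)$ is an element of $\bM$ with smaller
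support, and we conclude by induction on the number of atoms.
\end{proof}

\section{Weak KAM facts, with proofs}\label{kam}

Fix a $1$--cochain $\om$ of class $c$. A function $u:\VV\to\R$ is a {\it
subsolution at level $a$} if $\HH^\om(e,du(e))\le a$ for all $e$. This forces
$a\ge a_0$. By \eqref{interval} and $du(-e)=-du(e)$, it is then equivalent to
\begin{equation}\label{sub}
du(e)\le\si^\om(e,a)\qquad\text{for all } e\in\EE .
\end{equation}
An edge is {\it tight} (for $u$ at level $a$) if equality holds in \eqref{sub}.

The {\it intrinsic length} of a path $\xi=(e_i)$ is
$\si^\om(\xi,a):=\sum_i\si^\om(e_i,a)$. If $\xi$ is a cycle, this equals
$\sum_i\big(\si^\om(e_i,a)-du(e_i)\big)$. Therefore, given a subsolution at level
$a$, every cycle satisfies
\begin{equation}\label{length}
\si^\om(\xi,a)\ge0,\quad\text{with equality iff all edges of $\xi$ are tight.}
\end{equation}

The {\it critical value} is the least level at which there is a subsolution:
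\begin{equation}\label{minimax}
\widetilde\al(c):=\min_{u:\VV\to\R}\ \max_{e\in\EE}\ \HH^\om(e,du(e)).
\end{equation}
The minimum exists: once $u$ is required to vanish at a given vertex, the sublevel
sets of the continuous function being minimized are bounded, by \eqref{interval} and
connectedness. It clearly depends only on $c$. The minimizers are the {\it critical
subsolutions}.

The {\it Aubry set} $\A_c$ consists of the edges of the cycles $\xi$ with
$\si^\om(\xi,\widetilde\al(c))=0$. By \eqref{length}, they are tight for every
critical subsolution $u$. So the function $\QQ_c$ of \cite{SS} is simply the speed
\eqref{speed}:
\[
\QQ_c(e):=\partial_p\HH^\om(e,du(e))=Q(e,\widetilde\al(c))
\qquad\text{for } e\in\A_c .
\]

\begin{Proposition}\label{tight}
The tight edges of a critical subsolution contain a circuit.
\end{Proposition}

\begin{proof}
Let $u$ be a critical subsolution and $a=\widetilde\al(c)$. Suppose that its tight
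edges contain no circuit, and let $w$ be given by Lemma \ref{order} for this set.
For small $\eps>0$ the function $v=u+\eps w$ satisfies
\[ dv(e)<\si^\om(e,a)\qquad\text{for all } e\in\EE . \]
On tight edges this holds because $dw\le-1$, and on the finitely many others because
\eqref{sub} was already strict. Using the inequality for both $e$ and $-e$, we see
that $dv(e)$ is interior to the interval \eqref{interval}. Thus
$\HH^\om(e,dv(e))<a$ for every $e$, contradicting \eqref{minimax}.
\end{proof}

In \cite{SS18, SS} the critical value is also characterized as the only level at
which the discrete Hamilton--Jacobi equation
\begin{equation}\label{HJ}
u(x)=\min_{\te(e)=x}\big(u(\oo(e))+\si^\om(e,a)\big),\qquad x\in\VV,
\end{equation}
can be solved. We include a proof, by Perron's method, so that Theorem \ref{main}
is self-contained under either definition.

\begin{Corollary}
For $a\ge a_0$, equation \eqref{HJ} has a solution if and only if
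$a=\widetilde\al(c)$.
\end{Corollary}

\begin{proof}
A solution is a subsolution for which a tight edge ends at every vertex. By
Proposition \ref{tight} and \eqref{length}, some vertex $x_0$ lies on a circuit of
zero length at the critical level. The critical subsolutions vanishing at $x_0$ form
a nonempty compact set; let $u$ maximize $\sum_x u(x)$ on it. A tight edge ends at
$x_0$ by \eqref{length}. One also ends at each $x\ne x_0$, since otherwise $u(x)$
could be slightly increased. So $u$ is a solution.

Conversely, if there is a solution at level $a$, then $a\ge\widetilde\al(c)$.
Following its tight edges backwards, we find a cycle $\xi$ with
$\si^\om(\xi,a)=0\le\si^\om(\xi,\widetilde\al(c))$. As lengths increase strictly
with the level, $a\le\widetilde\al(c)$.
\end{proof}

\section{Weak KAM and Aubry--Mather duality}\label{duality}

\subsection{The critical value and the Mather measures}

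\begin{Lemma}\label{fenchel}
Let $u$ be a subsolution at level $a$, and consider the finite set
\[ K:=\{(e,Q(e,a)) : e \text{ is tight}\}\subset T\G . \]
Then $\int\LL^\om\,d\mu\ge-a$ for all $\mu\in\bM$, with equality if and only if
$\mu(K)=1$. Moreover, $(e,0)\in K$ if and only if $a_e=a$, and in this case $e$ and
$-e$ are both tight.
\end{Lemma}

\begin{proof}
By \eqref{F} and the subsolution property, for $q\ge0$,
\[ \LL^\om(e,q)\ \ge\ q\,du(e)-\HH^\om(e,du(e))\ \ge\ q\,du(e)-a . \]
Both inequalities are equalities exactly when $q=\partial_p\HH^\om(e,du(e))$ and
$\HH^\om(e,du(e))=a$. Since $q\ge0$, this means that $du(e)$ is the right endpoint
of \eqref{interval} and $q=Q(e,a)$. Hence the function $\LL^\om(e,q)-q\,du(e)+a$ is
nonnegative on $T\G$ and vanishes exactly on $K$. Integrating it against a closed
measure proves the first assertion.

At $(e,0)$ the function equals $a-a_e$. If $a=a_e$, the interval \eqref{interval} is
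a point, so $e$ and $-e$ are tight.
\end{proof}

\begin{Theorem}\label{main}
Let $\om$ be a $1$--cochain of class $c\in H^1(\G,\R)$.
\begin{itemize}
\item[{\bf (i)}] $\al(c)=\widetilde\al(c)$, and $\bM_c$ is nonempty.
\item[{\bf (ii)}] Every irreducible measure in $\bM_c$ is the occupation measure of
a circuit $\zeta$ with $\si^\om(\zeta,\al(c))=0$, parametrized with the speeds
$\QQ_c$.
\item[{\bf (iii)}] If $\zeta=(e_i)_{i=1}^N$ is a circuit with
$\si^\om(\zeta,\al(c))=0$ and $\QQ_c(e_i)\ne0$ for all $i$, then its occupation
measure for the speeds $\QQ_c(e_i)$ is irreducible and belongs to $\bM_c$.
\item[{\bf (iv)}] $\bM_c$ is the convex hull of finitely many irreducible measures:
those in {\bf (iii)}, and the $\de(e,0)$ with $a_e=\al(c)$.
\end{itemize}
\end{Theorem}

\begin{proof}
Put $a=\widetilde\al(c)$, choose a critical subsolution, and let $K$ be as in Lemma
\ref{fenchel}. Let $\mathcal C$ be the family of circuit measures concentrated on
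$K$. By \eqref{length} and the last assertion of Lemma \ref{fenchel}, it consists of
\begin{itemize}
\item[{\bf (a)}] the occupation measures of the circuits with $\si^\om(\zeta,a)=0$
on which $\QQ_c>0$, parametrized with the speeds $\QQ_c$;
\item[{\bf (b)}] the measures $\de(e,0)$ with $a_e=a$.
\end{itemize}
In case {\bf (b)} too, the underlying circuit $(e,-e)$ has zero length and its
speeds are those given by $\QQ_c$.

The family $\mathcal C$ is finite, and it is not empty. Indeed, Proposition
\ref{tight} provides a circuit of tight edges. If all its speeds $Q(e,a)$ are
positive, we get a measure of type {\bf (a)}. If $Q(e,a)=0$ for one of its edges,
then $a_e=a$ and we get a measure of type {\bf (b)}.

The bound in Lemma \ref{fenchel} is therefore attained. This proves {\bf (i)}, and
shows that
\[ \bM_c=\{\mu\in\bM:\mu(K)=1\}. \]
Since $K$ is finite, Lemma \ref{circuits} {\bf (ii)} shows that $\bM_c$ is the
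convex hull of $\mathcal C$. An irreducible element of this hull must belong to
$\mathcal C$, which gives {\bf (ii)}. Every element of $\mathcal C$ is irreducible
by Lemma \ref{circuits} {\bf (i)}, which gives {\bf (iii)} and {\bf (iv)}.
\end{proof}

\begin{Remark}
A circuit of zero length may have a vanishing speed without being an equilibrium
circuit, see \cite[Remark 8.4]{SS}. In that case the proof keeps the point $(e,0)$
and discards the rest of the circuit.
\end{Remark}

\subsection{Mather sets and the graph property}

The {\it Mather set} $\widetilde\MM_c\subset T\G$ is the union of the supports of
the measures in $\bM_c$. Its projection $\MM_c$ is the set of edges $e$ such that
$(e,q)\in\widetilde\MM_c$ for some $q$. The next statement recovers Corollaries 6.4
(for cohomology classes), 8.3 and 8.7, Theorem 8.5 and Proposition 8.6 of \cite{SS}.

\begin{Corollary}\label{sets}\hfill
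\begin{itemize}
\item[{\bf (i)}] $\MM_c\subseteq\A_c$ and
$\widetilde\MM_c=\{(e,\QQ_c(e)):e\in\MM_c\}$. At most one point of $\widetilde\MM_c$
lies over each pair $\{e,-e\}$.
\item[{\bf (ii)}] $\min\al=a_0$, and $\al(c)=a_0$ if and only if $\QQ_c$ vanishes
somewhere on $\MM_c$.
\item[{\bf (iii)}] If $\al(c)>a_0$, then $\MM_c=\A_c$.
\end{itemize}
\end{Corollary}

\begin{proof}
{\bf (i)} The first sentence follows from Theorem \ref{main} {\bf (ii)} and {\bf
(iv)}. If $e$ and $-e$ are both in $\MM_c$, both are tight for any critical
subsolution. Then \eqref{interval} is a point, both speeds vanish, and
$(e,0)=(-e,0)$.

{\bf (ii)} We have $\al=\widetilde\al\ge a_0$, and for the cochain $\om(e)=p_e$ the
function $u=0$ is a subsolution at level $a_0$. If $\QQ_c(e)=0$, then
$\al(c)=a_e\le a_0$. Conversely, if $\al(c)=a_0$ and $e$ is an edge with $a_e=a_0$,
then $\de(e,0)\in\bM_c$.

{\bf (iii)} Fix a critical subsolution. An edge $e\in\A_c$ lies on a cycle of tight
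edges. Together with a path of tight edges from $\te(e)$ to $\oo(e)$ having the
fewest edges, it forms a circuit of zero length. All speeds are positive because
$\al(c)>a_0$, so Theorem \ref{main} {\bf (iii)} applies.
\end{proof}

\subsection{Prescribed rotation vector}

Lemma \ref{fenchel} also solves the constrained problem. Write $h\in H_1(\G,\R)$ as
$h=\sum_{e\in S}h_e\,e$, with all $h_e>0$ and $S\cap(-S)=\emptyset$.

\begin{Proposition}
We have
\[ \be(h)=\max_{a\ge a_0}\Big(\sum_{e\in S}h_e\,\si(e,a)-a\Big). \]
The set $\bM^h$ is nonempty and is contained in $\bM_c$ for some $c$. In particular,
the union of the supports of its elements has at most one point over each pair
$\{e,-e\}$.
\end{Proposition}

\begin{proof}
Given $a\ge a_0$, define a cochain by $\om(\pm e)=\pm\si(e,a)$ for $e\in S$, and
$\om(e)=p_e$ on the remaining edges. Then $u=0$ is a subsolution at level $a$, and
the edges of $S$ are tight. By Lemma \ref{fenchel} and \eqref{shift}, every
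$\mu\in\bM$ with $\rho(\mu)=h$ satisfies
\begin{equation}\label{beta}
\int\LL\,d\mu\ \ge\ \langle\om,h\rangle-a=\sum_{e\in S}h_e\,\si(e,a)-a .
\end{equation}

The function $\tau(a):=\sum_{e\in S}h_e/Q(e,a)$ is continuous from $[a_0,+\infty)$
to $[0,+\infty]$ by {\bf (H1)}, and tends to $0$ at infinity by {\bf (H2)}. Take the
least $a\ge a_0$ with $\tau(a)\le1$, so that $\tau(a)=1$ or $a=a_0$. Pick an edge
$f$ with $a_f=a_0$, and set
\[
\mu:=\sum_{e\in S}\frac{h_e}{Q(e,a)}\,\de(e,Q(e,a))+\big(1-\tau(a)\big)\,\de(f,0).
\]
This probability measure has rotation vector $h$, so it is closed, and it is
concentrated on the set $K$ of Lemma \ref{fenchel}. Hence it gives equality in
\eqref{beta} and belongs to $\bM_c$, where $c$ is the class of $\om$. This proves
the formula and shows that $\mu\in\bM^h$. By \eqref{shift}, all elements of $\bM^h$
have the same $\LL^\om$--action as $\mu$, so they lie in $\bM_c$. The last assertion
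follows from Corollary \ref{sets} {\bf (i)}.
\end{proof}

\appendix

\section{Density of occupation measures}\label{density}

The fibers over $e$ and $-e$ form a line in $T\G$, which we give its usual distance.
Points $(e,q)$ and $(e',q')$ on different lines are at distance $q+q'+1$. The
following statement implies \cite[Theorem 4.15]{SS}, which is proved there by a
separation argument and auxiliary Hamilton--Jacobi equations. The concatenation of
cycles below follows \cite[Lemma 30]{Bernard}, as in \cite{SS}.

\begin{Theorem}
The occupation measures of cycles with positive speeds are dense in $\bM$ for the
first Wasserstein distance.
\end{Theorem}

\begin{proof}
Let $\mu\in\bM$ and $\eps>0$, and choose $R>0$ with $\int_{q>R}q\,d\mu\le\eps$. Cut
each $\{e\}\times(0,+\infty)$ into the tail $q>R$ and finitely many intervals of
length at most $\eps$. Move the mass of each piece to its barycenter. Then split the
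mass at each point $(e,0)$ equally between $(e,\eps)$ and $(-e,\eps)$. These moves
preserve the rotation vector, hence closedness, and their transport cost is at most
$\eps+2\int_{q>R}q\,d\mu\le3\eps$.

By Lemma \ref{circuits} {\bf (ii)}, it is therefore enough to approximate
$\mu=\sum_{j=1}^k\la_j\,\mu_{\zeta_j}$, where $\la_j>0$ and the $\zeta_j$ are
circuits with positive speeds. For each $j$, fix a path, possibly empty, from the
initial vertex of $\zeta_j$ to that of $\zeta_{j+1}$ (indices modulo $k$), and give
it unit speeds. Let $\xi_n$ be the cycle that, for $j=1,\dots,k$, goes
$\lceil n\la_j/T_{\zeta_j}\rceil$ times around $\zeta_j$ and then follows the $j$-th
path. It spends time $n\la_j+O(1)$ on $\zeta_j$ and time $O(1)$ on the connecting
paths. The measures $\mu_{\xi_n}$ are thus concentrated on a fixed finite set, and
their weights converge to those of $\mu$.
\end{proof}

\end{document}
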